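\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\e{{\rm e}}
\def\Sing{{\rm Sing}}
\def\dist{{\rm dist}}

\begin{document}

\title{On the rescaled entropy of singular flows\footnote{2020 Mathematics Subject Classification. 37B40, 37C10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the rescaled topological entropy of every $C^1$ vector field on a closed manifold. It is the maximum of the topological entropy and of an explicit local invariant of the singularities. It follows that the two entropies coincide when the singularities are non-degenerate, and that the variational principle for the rescaled entropy is false in general. One half of this principle was proved by Rego, Rojas and Wen \cite{RRW25}.
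\end{abstract}

\section{Introduction}

This paper determines the rescaled topological entropy of Rego, Rojas and Wen \cite{RRW25} in the presence of singularities, and decides whether it satisfies a variational principle.

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d$, and $X\not\equiv0$ is a $C^1$ vector field with flow $\phi_t$. We write $\Sing(X)$ for its set of zeros, $M^*=M\setminus\Sing(X)$, and $h(X)$ for the topological entropy of $\phi_1$.

Near a regular point $x$, the flow has uniform estimates only at the scale $|X(x)|$. This observation of Liao \cite{Lia89} is a basic tool for singular flows; see \cite{GaY18,WeW19}, and \cite{BCLLY26} for a recent approach by a change of metric. It leads to the \emph{rescaled Bowen balls}
$$B^*(x,t,\varepsilon)=\{y:~\dist(\phi_s(x),\phi_s(y))<\varepsilon|X(\phi_s(x))|,~\forall s\in[0,t]\},\qquad x\in M^*.$$
Let $R^*(K,t,\varepsilon)$ be the least number of these balls that cover $K$. The \emph{rescaled topological entropy}, denoted by $e^*(X)$ in \cite{RRW25}, is
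$$h^*(X)=\sup_{K\subset M^*~{\rm compact}}~\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac1t\log R^*(K,t,\varepsilon).$$
Let $\mu$ be a Borel probability measure on $M^*$, invariant or not. Let $R^*_\mu(t,\varepsilon,\delta)$ be the least number of these balls that cover a set of measure larger than $1-\delta$. The \emph{rescaled metric entropy} is
$$h^*_\mu(X)=\lim_{\delta\to0}\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac1t\log R^*_\mu(t,\varepsilon,\delta).$$

We attach two numbers to a singularity $\sigma$. The first is its strongest rate of contraction,
$$\lambda(\sigma)=\max\big(\{0\}\cup\{-{\rm Re}(z):~z\textrm{ is an eigenvalue of }DX(\sigma)\}\big).$$
The second is its \emph{integrability index},
$$c(\sigma)=\sup\{s\ge0:~|X|^{-s}\textrm{ is Lebesgue integrable near }\sigma\},$$
where $|X|^0=1$. For analytic $X$ this is the real log canonical threshold of the components of $X$. Since $X$ is Lipschitz, $0\le c(\sigma)\le d$. Put
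$$\chi(\sigma)=\lambda(\sigma)\,(d-c(\sigma)),\qquad \chi(X)=\max_{\sigma\in\Sing(X)}\chi(\sigma),$$
with $\chi(X)=0$ if there is no singularity. The maximum exists because $\lambda$ is continuous and $c$ is lower semi-continuous.

\begin{theoremalph}\label{Thm:main}
Every $C^1$ vector field $X$ satisfies
$$h^*(X)=\max\{h(X),\chi(X)\}.$$
\end{theoremalph}

No assumption is made on the singularities: they may be degenerate and need not be isolated. On the side of measures we have the following.

\begin{theoremalph}\label{Thm:measure}
\begin{enumerate}
\item For every $C^1$ vector field $X$ and every ergodic invariant measure $\mu$ on $M^*$, one has $h^*_\mu(X)=h_\mu(\phi_1)$.
\item The analytic vector field $X=(1-\cos x)\,\partial_x-\sin y\,\partial_y$ on $(\RR/2\pi\ZZ)^2$ has $h^*(X)=1/2$, while $h^*_\mu(X)=0$ for every Borel probability measure $\mu$ on $M^*$.
\end{enumerate}
\end{theoremalph}

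\begin{corollaryalph}\label{Cor:main}
\begin{enumerate}
\item If $DX(\sigma)$ is invertible at every singularity, then
$$h^*(X)=h(X)=\sup_\mu h^*_\mu(X).$$
In particular this holds on an open and dense set of $C^r$ vector fields, for every $r\ge1$.
\item If $X$ is a $C^\infty$ vector field on a surface, then
$$h^*(X)=\max_\sigma\lambda(\sigma)\Big(1-\frac1{k(\sigma)}\Big).$$
Here $\sigma$ runs over the singularities with one zero and one negative eigenvalue, $k(\sigma)\in\{2,3,\dots,\infty\}$ is the multiplicity of $\sigma$, and an empty maximum is $0$.
\end{enumerate}
\end{corollaryalph}

Rego, Rojas and Wen \cite{RRW25} proved that $h(X)\le h^*(X)\le 2d\,{\rm Lip}(X)$, and that $h^*(X)=h(X)$ when $X$ has no singularity. They gave a vector field on the torus, with two circles of singularities, for which $h^*(X)>0$. They also proved $\sup_\mu h^*_\mu(X)\le h^*(X)$, which they describe as a half-variational principle. Their work leaves open the reverse inequality, and the value of $h^*(X)$ for singular flows, even when all singularities are hyperbolic. The results above settle both points. One purpose of the rescaled entropy was to detect chaos in surface flows \cite[Question 1]{RRW25}. By Corollary~\ref{Cor:main}, on surfaces it depends only on the germs of $X$ at the singularities.

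The rescaled form of Katok's entropy formula appears in \cite{ZhW25}, also for the pressure, under the assumption that $\log|X|$ is $\mu$-integrable. See \cite{Yan25} for a rescaled Brin--Katok formula. Item 1 of Theorem~\ref{Thm:measure} needs no integrability.

The term $\chi(\sigma)$ has a simple origin. Near $\sigma$, the set $\{|X|\le\delta\}$ contains about $\delta^{-(d-c(\sigma))}$ points at mutual distance $\delta$, and orbits can reach all these places in time about $\lambda(\sigma)^{-1}\log(1/\delta)$. To prove this we follow the direction of $X$ under the tangent flow, a technique of Liao \cite{Lia89} that was applied to non-hyperbolic singularities in \cite{YaZ14}. The main work is to show that there is no other source of entropy. It has two parts.
\begin{itemize}
\item Near a singularity the rescaled distance between two orbits can grow exponentially, even at a hyperbolic sink. We use logarithmic convexity, in the manner of Agmon and Nirenberg \cite{AgN67}, to reduce the control of a long orbit segment to a bounded number of times.
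\item A slow orbit can drift along $\Sing(X)$, where $\lambda$ and $c$ vary, and it can leave and return many times. We cut it at times when its speed is not too small, in such a way that the total cost of the cuts is negligible.
\end{itemize}

\section{Preliminaries}

\subsection{The rescaled covering numbers}

Let $L=\max\{1,\sup|X|,\sup\|\nabla X\|\}$. The function $|X|$ is $L$-Lipschitz, and for all $t\in\RR$,
\begin{equation}\label{Eq:gronwall}
\dist(\phi_t(x),\phi_t(y))\le \e^{L|t|}\dist(x,y),\qquad |X(\phi_t(x))|\le \e^{L|t|}|X(x)|.
\end{equation}
For an integer $k$ we write $x_k=\phi_k(x)$. For $a>0$ we put $M_a=\{|X|\ge a\}$.

\begin{Definition}
Let $n\ge0$ be an integer and $\varepsilon>0$. A set $Z\subset M^*$ is \emph{$(n,\varepsilon)$-small} if
$$\dist(x_k,y_k)\le\varepsilon|X(x_k)|,\qquad\forall x,y\in Z,~~k=0,\dots,n.$$
We denote by $N(Y,n,\varepsilon)$ the least number of $(n,\varepsilon)$-small sets that cover $Y$.
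\end{Definition}

By (\ref{Eq:gronwall}), an $(n,\varepsilon)$-small set lies in $B^*(x,n+1,2\e^{2L}\varepsilon)$ for each of its points $x$. Conversely, if $\varepsilon L\le1/2$, then $|X(y_k)|\ge|X(x_k)|/2$ for $y\in B^*(x,n,\varepsilon)$ and $0\le k\le n$, so this ball is $(n,4\varepsilon)$-small. Hence small sets can replace rescaled balls in the definitions of $h^*$ and $h^*_\mu$. In particular,
\begin{equation}\label{Eq:definition}
h^*(X)=\sup_{a,\varepsilon>0}\limsup_{n\to\infty}\frac1n\log N(M_a,n,\varepsilon).
\end{equation}

Covers for different time intervals can be combined by taking intersections. Thus, if integer intervals $[p_i,q_i]$ cover $\{0,\dots,n\}$, then
\begin{equation}\label{Eq:product}
N(Y,n,\varepsilon)\le\prod_iN(\phi_{p_i}(Y),q_i-p_i,\varepsilon).
\end{equation}

Let $N_0(n,\delta)$ be the ordinary covering number: the least number of sets that cover $M$, on each of which $\dist(x_k,y_k)\le\delta$ for $k=0,\dots,n$. For any $\delta,\theta>0$ there is $D\ge1$ such that
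\begin{equation}\label{Eq:ordinary}
N_0(n,\delta)\le D\,\e^{(h(X)+\theta)n},\qquad\forall n\ge0.
\end{equation}
We will also use that, for $0<\theta\le1/2$, a set with $n$ elements has at most $\e^{H(\theta)n}$ subsets of cardinality at most $\theta n$, where $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

\subsection{The set of slow points}

For $U\subset M$ and $\delta>0$, let $P(U,\delta)$ be the largest cardinality of a subset of $U\cap\{|X|\le\delta\}$ whose points are at mutual distance larger than $\delta$. By maximality, $U\cap\{|X|\le\delta\}$ is covered by $P(U,\delta)$ closed balls of radius $\delta$.

\begin{Lemma}\label{Lem:packing}
Let $\sigma$ be a singularity and $\kappa>0$.
\begin{enumerate}
\item If $\kappa>d-c(\sigma)$, there are a neighborhood $U$ of $\sigma$ and $C>0$ such that $P(U,\delta)\le C(1+\delta^{-\kappa})$ for all $\delta>0$.
\item If $\kappa<d-c(\sigma)$, then for every neighborhood $U$ of $\sigma$ there are arbitrarily small $\delta$ with $P(U,\delta)\ge\delta^{-\kappa}$.
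\end{enumerate}
\end{Lemma}

\begin{proof}
For Item 1, put $s=\max\{d-\kappa,0\}$. Then $|X|^{-s}$ is integrable on some ball $B(\sigma,2r)$ with $r\le1$. Let $U=B(\sigma,r)$ and $\delta\le r$. The balls of radius $\delta/2$ around the points of a set realizing $P(U,\delta)$ are disjoint and lie in $B(\sigma,2r)$. On them $|X|\le(1+L)\delta$. So $P(U,\delta)\delta^{d-s}$ is bounded, and $d-s\le\kappa$. For $\delta>r$, $P(U,\delta)$ is bounded by compactness of $M$.

If Item 2 fails for some $U$, then the volume of $U\cap\{|X|\le\delta\}$ is $O(\delta^{d-\kappa})$ as $\delta\to0$. Summing over dyadic values of $\delta$ shows that $|X|^{-s}$ is integrable on $U$ for $0\le s<d-\kappa$. This gives $c(\sigma)\ge d-\kappa$, contrary to the assumption.
\end{proof}

\subsection{A lemma of logarithmic convexity}\label{Sec:convex}

\begin{Lemma}\label{Lem:convex}
Let $A$ be a real $d\times d$ matrix and $\eta>0$. Let $S$ be the operator that acts as multiplication by $b$ on the sum of the generalized eigenspaces of $A$ with real part $b$. There are an inner product on $\RR^d$, for which $S$ is symmetric, and $\gamma>0$ with the following property. Put $q(v)=\langle Sv,v\rangle/|v|^2$. If $A(t)$ is continuous on an interval, $\|A(t)-A\|\le\gamma$, and $\xi$ is a non-zero solution of $\xi'=A(t)\xi$, then
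\begin{enumerate}
\item $|(\log|\xi|)'-q(\xi)|\le\eta$;
\item $q(\xi(t))\ge q(\xi(s))-\eta$ whenever $s\le t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\gamma=\eta/(4d)$. Take a real Jordan basis of $A$, scaled so that the nilpotent part has norm at most $\gamma$ when the basis is declared orthonormal. Then $A(t)=S+R+E(t)$, where $S$ is symmetric, $R$ is skew-symmetric and commutes with $S$, and $\|E(t)\|\le2\gamma$. Item 1 follows from
$$(\log|\xi|)'=q(\xi)+\langle E\xi,\xi\rangle/|\xi|^2.$$

Write $q=q(\xi(t))$ and $\Delta=|S\xi-q\xi|/|\xi|$. The vector $S\xi-q\xi$ is orthogonal to $\xi$. It is also orthogonal to $R\xi$, because $R$ and $SR$ are skew-symmetric. Therefore
$$q'=\frac{2\langle S\xi-q\xi,\xi'\rangle}{|\xi|^2}\ge2\Delta(\Delta-2\gamma).$$
Since $S$ is symmetric, $\Delta$ is at least the distance from $q$ to the spectrum of $S$. So $q'>0$ whenever $q$ is outside the closed $2\gamma$-neighborhood $J$ of the spectrum, and $q$ cannot cross downwards a value outside $J$. If $s\le t$ and $q(\xi(t))<q(\xi(s))$, the open interval between these two values is thus contained in $J$. As $J$ has measure at most $4d\gamma=\eta$, Item 2 follows.
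\end{proof}

Let $\sigma$ be a singularity. We take a chart centered at $\sigma$ and apply the lemma to $A=DX(\sigma)$. A ball $V$ centered at $\sigma$, for the inner product of the lemma, is an \emph{$\eta$-ball} if $\|DX-A\|\le\gamma$ on $V$. As long as the orbits of $x$ and $y$ stay in $V$, the lemma applies to each of
$$\xi(t)=X(\phi_t(x)),\qquad \xi(t)=\phi_t(y)-\phi_t(x),$$
provided it is non-zero. In the first case $A(t)=DX(\phi_t(x))$. In the second case $A(t)$ is the average of $DX$ over the segment joining $\phi_t(x)$ to $\phi_t(y)$.

By integration, the increments $w_k=\log|\xi(k+1)|-\log|\xi(k)|$ satisfy in both cases
\begin{equation}\label{Eq:increments}
-\lambda(\sigma)-\eta\le w_k\le\|S\|+\eta,\qquad w_l\ge w_k-3\eta\quad\textrm{for }l\ge k.
\end{equation}

A change of Riemannian metric multiplies distances and speeds by bounded factors. It does not affect $h^*$, $\lambda$, $c$, or the statements of Propositions~\ref{Pro:lower} and \ref{Pro:local} below. In the proofs of these two propositions, once $\eta$ is fixed, we may therefore assume that the metric near $\sigma$ is given by the inner product of the lemma. We take $V$ so small that the distance on $V$ is the Euclidean one.

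\section{The lower bounds}

\subsection{The entropy of ergodic measures}

We recall Katok's formula \cite[Theorem 1.1]{Kat80}. Let $\mu$ be an ergodic measure of a homeomorphism $f$ of a compact metric space, and let $0<\delta<1$. Consider the least number of Bowen balls of length $n$ and radius $\varepsilon$ that cover a set of measure at least $1-\delta$. Its upper exponential growth rate in $n$ increases to $h_\mu(f)$ as $\varepsilon\to0$.

\begin{proof}[Proof of Item 1 of Theorem~\ref{Thm:measure}]
There is $t_0>0$ such that $\mu$ is ergodic for $\phi_{t_0}$ \cite{PuS71}. Replacing $X$ by $t_0X$ multiplies both entropies by $t_0$, so we assume that $\mu$ is ergodic for $\phi_1$. A rescaled ball of radius $\varepsilon$ lies in a Bowen ball of radius $L\varepsilon$. Hence $h^*_\mu(X)\ge h_\mu(\phi_1)$.

\begin{Claim}
There is $Q\ge1$ such that, for all $k\ge1$ and $\varepsilon>0$, every $(k-1,\varepsilon)$-small set $Z$ is a union of at most $Q$ sets that are $(k,\varepsilon)$-small.
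\end{Claim}

Indeed, let $m=\inf_{x\in Z}|X(x_{k-1})|$. The set $\phi_{k-1}(Z)$ has diameter at most $2\varepsilon m$. By (\ref{Eq:gronwall}), $\phi_k(Z)$ has diameter at most $2\e^L\varepsilon m$, and $|X|\ge \e^{-L}m$ on it. Since $M$ is a doubling metric space, $\phi_k(Z)$ is a union of a bounded number of sets of diameter at most $\e^{-L}\varepsilon m$. This proves the claim.

Fix $\varepsilon>0$, $0<\delta<1$ and $0<\theta<\delta/3$. Choose $b>0$ with $\mu(M_b)>1-\theta$. By Katok's formula and Birkhoff's theorem, for large $n$ there is $Y\subset M_b$ with $\mu(Y)>1-\delta$ such that:
\begin{itemize}
\item $Y$ is covered by at most $\e^{(h_\mu(\phi_1)+\theta)n}$ sets on which $\dist(x_k,y_k)\le\varepsilon b$ for $0\le k\le n$;
\item for $x\in Y$, the set $I(x)=\{1\le k\le n:~|X(x_k)|<b\}$ has at most $\theta n$ elements.
\end{itemize}
Consider the points of $Y$ that lie in one of these sets and have a given value $I$ of $I(x)$. At the times $k\notin I$ they already satisfy $\dist(x_k,y_k)\le\varepsilon|X(x_k)|$. At the times $k\in I$, in increasing order, we subdivide by the claim. This gives
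$$N(Y,n,\varepsilon)\le \e^{(h_\mu(\phi_1)+\theta)n}\,\e^{H(\theta)n}\,Q^{\theta n}.$$
Letting $\theta\to0$ we obtain $h^*_\mu(X)\le h_\mu(\phi_1)$.
\end{proof}

For every Borel probability measure $\mu$ on $M^*$ one has $\mu(M_a)\to1$ as $a\to0$, so $h^*_\mu(X)\le h^*(X)$. An ergodic measure that charges $\Sing(X)$ is a Dirac mass and has zero entropy. Hence the classical variational principle yields the inequalities of \cite{RRW25}:
\begin{equation}\label{Eq:half}
h(X)\le\sup_\mu h^*_\mu(X)\le h^*(X).
\end{equation}

\subsection{The entropy produced by a singularity}

\begin{Proposition}\label{Pro:lower}
For every singularity $\sigma$ one has $h^*(X)\ge\chi(\sigma)$.
\end{Proposition}

\begin{proof}
We may assume that $\lambda=\lambda(\sigma)>0$ and $c(\sigma)<d$. Fix $0<\kappa<d-c(\sigma)$ and $0<\eta<\lambda/3$, and put $\beta=\lambda-3\eta$. It suffices to prove that $h^*(X)\ge\beta\kappa$. We use the notation of Subsection~\ref{Sec:convex}.

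Take a unit vector $v$ with $Sv=-\lambda v$. Since $A$ is invertible on this eigenspace of $S$, there is $w$ with $Aw=v$. Choose $0<\alpha\le1/2$ such that $q(v')\le-\lambda+\eta$ whenever $|v'-v|\le\alpha$. Let $V=B(\sigma,r)$ be an $\eta$-ball on which $\|DX-A\|\,|w|\le\alpha/2$. Put
$$U=B(\sigma,r/4),\qquad K=2/\alpha,\qquad a=\min\{1,\beta r/4\}.$$

Let $\delta>0$ be so small that $K\delta|w|<r/4$ and $2K\delta<a$. For $x\in U$ with $|X(x)|\le\delta$, put $x'=x+K\delta w\in B(\sigma,r/2)$. Then
$$\Big|\frac{X(x')}{K\delta}-v\Big|\le\frac1K+\frac\alpha2=\alpha.$$
Hence $q(X(x'))\le-\lambda+\eta$ and $\delta\le|X(x')|\le2K\delta$.

We follow the backward orbit of $x'$. By Lemma~\ref{Lem:convex}, as long as it stays in $V$ one has $q(X(\phi_{-t}(x')))\le-\lambda+2\eta$, and so
$$\frac{\rm d}{{\rm d}t}\log|X(\phi_{-t}(x'))|\ge\beta.$$
In particular the orbit arc from $\phi_{-t}(x')$ to $x'$ has length at most $|X(\phi_{-t}(x'))|/\beta$. So the backward orbit cannot leave $V$ before its speed reaches $a$. This happens at a time $t(x)$ with
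$$\frac1L\log\frac a{2K\delta}\le t(x)\le\frac1\beta\log\frac1\delta.$$
Put $n(x)=\lfloor t(x)\rfloor$ and $z(x)=\phi_{-n(x)}(x')$. Then $z(x)\in M_{a'}$, where $a'=a\e^{-L}$.

By Lemma~\ref{Lem:packing}, for arbitrarily small $\delta$ there are at least $\delta^{-\kappa}$ such points $x$ at mutual distance larger than $\delta$. Their translates $x'$ have the same mutual distances, and have speed at most $2K\delta$. Put $\varepsilon=1/(2K)$. If $x\ne y$ are two of these points and $n(x)=n(y)=n$, then no $(n,\varepsilon)$-small set contains both $z(x)$ and $z(y)$. Taking for $n$ the most frequent value of $n(x)$, we get
$$N(M_{a'},n,\varepsilon)\ge\frac{\delta^{-\kappa}}{1+\beta^{-1}\log(1/\delta)},\qquad n\le\frac1\beta\log\frac1\delta.$$
The numbers $a'$ and $\varepsilon$ do not depend on $\delta$, and $n\to\infty$ as $\delta\to0$. By (\ref{Eq:definition}), $h^*(X)\ge\beta\kappa$.
\end{proof}

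\section{The number of slow orbits}

\subsection{The orbits near one singularity}

\begin{Proposition}\label{Pro:local}
For every singularity $\sigma$ and $\theta>0$, there is an open neighborhood $U$ of $\sigma$ with the following property. For every $\varepsilon>0$ there is $C>0$ such that, for all integers $n\ge0$ and all $0<\rho\le1$, the set
$$Y=\{x:~|X(x)|\ge\rho,~\phi_{[0,n]}(x)\subset U\}$$
satisfies $N(Y,n,\varepsilon)\le C\rho^{-d-2}\,\e^{(\chi(\sigma)+\theta)n}$.
\end{Proposition}

\begin{proof}
Write $\lambda=\lambda(\sigma)$. Choose $\kappa\in(d-c(\sigma),d+1]$ and $\eta>0$ such that
\begin{equation}\label{Eq:choice}
\kappa(\lambda+\eta)+20d\eta<\chi(\sigma)+\theta.
\end{equation}
Let $U$ be an $\eta$-ball on which Item 1 of Lemma~\ref{Lem:packing} holds. We may assume $\varepsilon\le1$. Below, $C$ denotes constants that do not depend on $n$ or $\rho$.

\paragraph{The type of an orbit.}
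For $x\in Y$ put $u_k=\log|X(x_k)|$. For $0\le k<n$ put
$$w_k=u_{k+1}-u_k,\qquad \overline w_k=\max_{0\le i\le k}w_i.$$
By (\ref{Eq:increments}), $\overline w_k-3\eta\le w_k\le\overline w_k$. The sequence $\lfloor\overline w_k/\eta\rfloor$ is non-decreasing and takes at most $m_0$ values, where $m_0$ depends only on $DX(\sigma)$ and $\eta$. Let
$$0=t_0<t_1<\dots<t_m=n,\qquad m\le m_0,$$
be the integers such that its maximal intervals of constancy are $t_{j-1}\le k<t_j$. Put $\ell_j=t_j-t_{j-1}$ and $\ell_0=\ell_{m+1}=0$. Then:
\begin{enumerate}
\item[(a)] for each $j$, the numbers $w_k$ with $t_{j-1}\le k<t_j$ differ by at most $4\eta$;
\item[(b)] there is $p\in\{0,\dots,m\}$ such that $w_k<0$ for $k<t_p$, and $w_k\ge-3\eta$ for $k\ge t_p$.
\end{enumerate}
In (b), $t_p$ is the first $k$ with $\overline w_k\ge0$, or $t_p=n$ if there is none.

Put $s_j=\exp\lfloor u_{t_j}\rfloor$, so that $s_j\le|X(x_{t_j})|<3s_j$. The \emph{type} of $x$ consists of the times $t_j$, the index $p$ and the numbers $s_j$. Since $\log\rho\le u_0\le\log L$ and $|u_k-u_0|\le Ln$, there are at most $C\rho^{-1}(n+1)^{2m_0}$ types. We fix a type and put
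$$\delta_j=\varepsilon s_j\,\e^{-7\eta(\ell_j+\ell_{j+1})},\qquad j=0,\dots,m.$$

\begin{Claim}
If $x,y\in Y$ have this type and $|x_{t_j}-y_{t_j}|\le\delta_j$ for every $j$, then $|x_k-y_k|\le\varepsilon|X(x_k)|$ for $k=0,\dots,n$.
\end{Claim}

\begin{proof}[Proof of the Claim]
We may assume $x\ne y$ and $n\ge1$. Put $f_k=\log|x_k-y_k|-u_k$, and let $t_{j-1}\le k\le t_j$. By (\ref{Eq:increments}) applied to the difference of the two orbits, and by (a), each increment of $f$ on $[t_{j-1},t_j]$ is at least any earlier increment on this interval minus $7\eta$.

If no increment between $t_{j-1}$ and $k$ is positive, then $f_k\le f_{t_{j-1}}$. Otherwise all increments between $k$ and $t_j$ are at least $-7\eta$, and $f_k\le f_{t_j}+7\eta\ell_j$. Both $f_{t_{j-1}}$ and $f_{t_j}$ are at most $\log\varepsilon-7\eta\ell_j$. So $f_k\le\log\varepsilon$ in either case.
\end{proof}

By the claim, it is enough to divide the points of the given type into classes whose images under $\phi_{t_j}$ have diameter at most $\delta_j$ for every $j$. We begin at the time $t_p$ and then move away from it in both directions.

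\paragraph{The position at the time $t_p$.}
The points $x_{t_p}$ belong to $U\cap\{|X|\le3s_p\}$. By Lemma~\ref{Lem:packing}, this set is covered by $C(1+s_p^{-\kappa})$ balls of radius $3s_p$. By (\ref{Eq:increments}), $s_p\ge\rho\,\e^{-(\lambda+\eta)n-1}$. So these points are covered by at most
$$C\rho^{-d-1}\,\e^{\kappa(\lambda+\eta)n}\,\e^{7d\eta(\ell_p+\ell_{p+1})}$$
sets of diameter at most $\delta_p$.

\paragraph{The positions at the other times.}
For $j\ne p$, let $j'=j-1$ if $j>p$, and $j'=j+1$ if $j<p$. By (b) and (\ref{Eq:gronwall}), between the times $t_{j'}$ and $t_j$ the speed is at most
$$W_j=3\e^Ls_j\,\e^{3\eta(\ell_j+\ell_{j+1})}.$$
In particular $\delta_{j'}\le s_{j'}\le W_j$. Hence a class of diameter at most $\delta_{j'}$ at the time $t_{j'}$ has diameter at most $(2n+1)W_j$ at the time $t_j$. It can be divided into at most
$$C\Big(\frac{(2n+1)W_j}{\delta_j}\Big)^d\le C(n+1)^d\,\e^{10d\eta(\ell_j+\ell_{j+1})}$$
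classes of diameter at most $\delta_j$ at the time $t_j$.

We multiply these bounds, use $\sum_{j=0}^m(\ell_j+\ell_{j+1})=2n$, and sum over the types. This gives
$$N(Y,n,\varepsilon)\le C\rho^{-d-2}(n+1)^{(d+2)m_0}\,\e^{(\kappa(\lambda+\eta)+20d\eta)n}.$$
The proposition follows from (\ref{Eq:choice}).
\end{proof}

\subsection{The drift along the singular set}

\begin{Proposition}\label{Pro:slow}
For any $\varepsilon,\theta>0$ there are $a_0>0$ and $C>0$ such that, for all integers $n\ge0$ and all $0<\rho\le1$, the set
$$Y=\{x:~|X(x)|\ge\rho,~|X(x_k)|\le a_0\textrm{ for }k=0,\dots,n\}$$
satisfies $N(Y,n,\varepsilon)\le C\rho^{-d-2}\,\e^{(\chi(X)+2\theta)n}$.
\end{Proposition}

\begin{proof}
If there is no singularity, take $a_0<\min|X|$. Otherwise cover $\Sing(X)$ by finitely many neighborhoods given by Proposition~\ref{Pro:local}. By compactness there are $r,a_1>0$ such that $B(x,r)$ lies in one of them whenever $|X(x)|\le a_1$. Summing the bounds of that proposition, we find $C_0$ with the following property. For all $\ell\ge0$ and $0<\rho'\le1$, the set $Z$ of points $x$ with $\rho'\le|X(x)|\le a_1$, whose orbit arc $\phi_{[0,\ell]}(x)$ has length less than $r$, satisfies
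\begin{equation}\label{Eq:piece}
N(Z,\ell,\varepsilon)\le C_0(\rho')^{-d-2}\,\e^{(\chi(X)+\theta)\ell}.
\end{equation}
Choose an integer $\tau\ge1$ such that
$$\e^L\sum_{k\ge\tau}k^{-2}<\frac r2,\qquad \sum_{\ell\ge\tau}C_0\ell^{2d+4}\e^{-\theta\ell}\le\frac12,$$
and put $a_0=\min\{a_1,r/(2\tau \e^L)\}$.

For $x\in Y$, let $t_0=0$, and let $t_{j+1}$ be the least integer $t$ such that
$$t_j+\tau\le t\le n,\qquad |X(x_t)|\ge(t-t_j)^{-2}.$$
The construction stops at some $t_m$, for which no such integer exists. Put $t_{m+1}=n$ and $\ell_j=t_j-t_{j-1}$. For $1\le j\le m+1$, the orbit arc between the times $t_{j-1}$ and $t_j$ has length at most
$$\e^L\sum_{k=0}^{\ell_j-1}|X(x_{t_{j-1}+k})|\le \e^L\Big(\tau a_0+\sum_{k\ge\tau}k^{-2}\Big)<r.$$
Its initial speed is at least $\rho$ if $j=1$, and at least $\ell_{j-1}^{-2}$ if $j\ge2$.

By (\ref{Eq:product}) and (\ref{Eq:piece}), the points of $Y$ with a given sequence $(\ell_1,\dots,\ell_m)$ are covered by at most
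$$C_0\rho^{-d-2}\e^{(\chi(X)+\theta)n}\prod_{j=1}^mC_0\ell_j^{2d+4}
\le C_0\rho^{-d-2}\e^{(\chi(X)+2\theta)n}\prod_{j=1}^m\big(C_0\ell_j^{2d+4}\e^{-\theta\ell_j}\big)$$
sets that are $(n,\varepsilon)$-small. The sum of the last product over all $m\ge0$ and all $\ell_1,\dots,\ell_m\ge\tau$ is at most $\sum_{m\ge0}2^{-m}=2$. So we can take $C=2C_0$.
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Put $E=\max\{h(X),\chi(X)\}$. By (\ref{Eq:half}) and Proposition~\ref{Pro:lower}, $h^*(X)\ge E$.

For the reverse inequality, fix $a,\varepsilon>0$ and $0<\theta\le1/2$. Let $a_0$ be given by Proposition~\ref{Pro:slow}. We want to bound $N(M_a,n,\varepsilon)$ from above, so we may decrease $a$ and assume $a\le\min\{1,a_0\}$.

For $x\in M_a$, a \emph{run} is a maximal interval of integers $k\in\{0,\dots,n\}$ on which $|X(x_k)|<a$. Its \emph{length} is its number of elements. No run contains $0$. So by (\ref{Eq:gronwall}) the speed is at least $a\e^{-L}$ at the beginning of a run, and at least $a\e^{-L\ell}$ at all times of a run of length $\ell$. By Proposition~\ref{Pro:slow}, there is $C_1\ge1$ such that the initial points of all runs of length $\ell$ are covered by at most
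\begin{equation}\label{Eq:run}
C_1\e^{(E+2\theta)\ell}
\end{equation}
sets that are $(\ell-1,\varepsilon)$-small.

\paragraph{The choice of scales.}
Put $J=\lceil1/\theta\rceil$. We choose integers $\tau_1<\dots<\tau_{J+1}$ inductively. Take $\tau_1\ge\theta^{-1}\max\{2,\log C_1\}$. Given $\tau_i$, put $b_i=a\e^{-L\tau_i}$. By (\ref{Eq:ordinary}) there is $D_i\ge1$ such that
\begin{equation}\label{Eq:between}
N_0(\ell,\varepsilon b_i)\le D_i\,\e^{(E+\theta)\ell},\qquad\forall\ell\ge0.
\end{equation}
Then take $\tau_{i+1}>\max\{\tau_i,\theta^{-1}\log D_i\}$.

For each $x\in M_a$ there is $i\le J$ such that the runs with length in $(\tau_i,\tau_{i+1}]$ have total length at most $\theta n$. Take the least such $i$. We call these runs \emph{medium}, and we call the runs of length larger than $\tau_{i+1}$ \emph{long}. The \emph{pattern} of $x$ consists of $i$ and of the family of medium and long runs. This family has at most $n/\tau_1\le\theta n/2$ members, and it is determined by the set of their endpoints. So there are at most $J\e^{H(\theta)n}$ patterns.

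\paragraph{The count for one pattern.}
The complement of the long runs in $\{0,\dots,n\}$ consists of at most $1+n/\tau_{i+1}$ intervals. On each of these intervals we use the ordinary cover (\ref{Eq:between}). On each long run, and in addition on each medium run, we use the cover (\ref{Eq:run}). We intersect all these covers, as in (\ref{Eq:product}), and restrict them to the points with the given pattern.

The resulting sets are $(n,\varepsilon)$-small. Indeed, at the times of the medium and long runs the required inequality comes from (\ref{Eq:run}). At every other time the speed is at least $b_i$, and the distance is at most $\varepsilon b_i$.

Only the times of the medium runs are used twice, and there are at most $\theta n$ of them. So the number of sets is at most
$$D_i^{1+n/\tau_{i+1}}\,C_1^{n/\tau_1}\,\e^{(E+2\theta)(n+1+\theta n)}\le D_i\,\e^{2\theta n}\,\e^{(E+2\theta)(n+1+\theta n)}.$$
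Summing over the patterns gives
$$\limsup_{n\to\infty}\frac1n\log N(M_a,n,\varepsilon)\le(1+\theta)(E+2\theta)+2\theta+H(\theta).$$
We let $\theta\to0$ and use (\ref{Eq:definition}). This gives $h^*(X)\le E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:main}]
If $DX(\sigma)$ is invertible, then $|X|$ is comparable to $\dist(\cdot,\sigma)$ near $\sigma$. So $c(\sigma)=d$ and $\chi(\sigma)=0$. Item 1 follows from Theorem~\ref{Thm:main} and (\ref{Eq:half}).

Every continuous flow on a compact surface has zero topological entropy \cite{You77}. So in Item 2 we have $h^*(X)=\chi(X)$. If $\chi(\sigma)>0$, then $DX(\sigma)$ is not invertible and $\lambda(\sigma)>0$, so the eigenvalues are $0$ and $-\lambda(\sigma)$.

At a singularity with such eigenvalues, write $X=(X_1,X_2)$ in a chart where $DX(\sigma)={\rm diag}(0,-\lambda(\sigma))$. The first coordinate $x$ and the function $y=X_2$ form new local coordinates. In them $X_1=g(x)+O(|y|)$, and the multiplicity $k=k(\sigma)$ is the order of vanishing of $g$ at $0$. Thus $|X|$ is comparable to $|y|+|g(x)|$. For $s<1$, the function $|X|^{-s}$ is integrable near $\sigma$. For $s>1$, its integral in $y$ is comparable to $|g(x)|^{1-s}$, which is integrable near $0$ exactly when $k(s-1)<1$. Hence $c(\sigma)=1+1/k$ and $\chi(\sigma)=\lambda(\sigma)(1-1/k)$.
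\end{proof}

\begin{proof}[Proof of Item 2 of Theorem~\ref{Thm:measure}]
The singularities are $(0,0)$, with eigenvalues $0,-1$ and multiplicity $2$, and $(0,\pi)$, with eigenvalues $0,1$. By Corollary~\ref{Cor:main}, $h^*(X)=1/2$.

The set $M^*$ is the increasing union of the sets $Y_j\cup Z_j$, $j\ge2$, where
$$Y_j=\{1-\cos x\ge1/j\},\qquad Z_j=\{x=0,~|\sin y|\ge1/j\}.$$
For any $\mu$ and any $\delta>0$, one of these sets has measure larger than $1-\delta$. So it suffices to show that $N(Y_j,n,\varepsilon)$ and $N(Z_j,n,\varepsilon)$ grow at most polynomially in $n$.

The set $Z_j$ consists of two compact arcs of regular orbits. By (\ref{Eq:gronwall}), a regular arc $\phi_{[0,s]}(z)$ with $s\le1$ is $(n,\e^Ls)$-small for every $n$. So $N(Z_j,n,\varepsilon)$ is bounded.

Along the orbits that start in $Y_j$, the function $\cot(x/2)$ has derivative $-1$. Since $1-\cos x=2/(1+\cot^2(x/2))$, there is $c_j>0$ such that the speed of these orbits is at least $c_j(n+1)^{-2}$ during the time $[0,n]$. Hence
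$$N(Y_j,n,\varepsilon)\le N_0\big(n,\varepsilon c_j(n+1)^{-2}\big).$$
The map $\phi_1$ is a product of two circle homeomorphisms. For such a homeomorphism and $0<r\le1$, cut the circle at the preimages, under the iterates $0,\dots,n$, of a grid of mesh at most $r$. This gives $O((n+1)/r)$ arcs whose images under these iterates have length at most $r$. Therefore $N_0(n,r)=O((n+1)^2r^{-2})$ and $N(Y_j,n,\varepsilon)=O(n^6)$. It follows that $h^*_\mu(X)=0$.
\end{proof}

\end{document}
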